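\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[The Hopf lemma in H\"older domains]{The Hopf lemma for singular quasilinear problems in H\"older domains and the critical exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hopf type lemma for positive solutions of $-\Delta_pu=u^{-\gamma}+f(u)$, for all $p>1$ and $\gamma>0$, near a boundary which is only a $C^{0,\alpha}$ graph with $\alpha>1/2$. The case $\alpha=1/2$ is included for H\"older continuous solutions. For every $\alpha<1/2$ we give counterexamples in all dimensions $N>2+\frac{p(\gamma-1)}{\gamma+p-1}$.
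\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the monotonicity, near the boundary, of the solutions of
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta_p u=\dfrac1{u^\gamma}+f(u)&\text{in }\Omega\\
u>0&\text{in }\Omega\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $p>1$, $\gamma>0$, $\Omega\subset\R^N$ is a bounded domain, $N\ge2$, and $f$ is locally Lipschitz on $[0,\infty)$. A solution is a function $u\in W^{1,p}_{loc}(\Omega)\cap C(\overline\Omega)$ satisfying the equation in distributions. It belongs to $C^1(\Omega)$ by \cite{DB,T}, but it may have infinite energy even in a ball. For existence and uniqueness see \cite{CRT,LM,CST}.

Esposito and Sciunzi \cite{ES} proved that, if $\gamma>1$ and $\Omega$ is of class $C^{2,\alpha}$, then close to $\partial\Omega$ the derivative of $u$ is positive in all uniformly transversal inward directions. We ask how much regularity of $\partial\Omega$ this requires. Let us call a unit vector $\nu$ \emph{$\alpha$-admissible} at $x_0\in\partial\Omega$ if, in orthonormal coordinates $(x',x_N)$ centred at $x_0$ with $e_N=\nu$, the domain coincides near the origin with $\{x_N>g(x')\}$ for some $g\in C^{0,\alpha}$. We write
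\[
d(x):=\dist(x,\partial\Omega),\qquad \beta:=\frac p{\gamma+p-1}.
\]

\begin{thm}\label{hopf}
Let $u$ solve \eqref{P} and let $\nu$ be $\alpha$-admissible at $x_0\in\partial\Omega$, with $\frac12\le\alpha\le1$. If $\alpha=\frac12$ and $p\le N-1$, assume also that $u\le Cd^{\,a}$ near $x_0$ for some $C,a>0$. Then for every $\sigma>0$ there is $r>0$ such that
\[
\partial_\nu u\ \ge\ u^{\,1-\frac1\beta\left(2-\frac1\alpha-\sigma\right)}\ >\ 0\qquad\text{in }\Omega\cap B_r(x_0).
\]
\end{thm}

The semilinear version of the result of \cite{ES} is in \cite{CES}. Le \cite{Le} treated $C^2$ domains, all $\gamma>0$ and an additional gradient term, and found the exact asymptotics of $\nabla u$ for $\gamma\ge1$. In Lipschitz domains and for $p=2$, Guo, Li and Zhang \cite{GLZ} obtained growth estimates and a boundary Harnack principle for $u$ itself. Monotonicity near a Lipschitz boundary is known for harmonic functions by Caffarelli \cite{Ca}, and for $p$-harmonic functions by Lewis and Nystr\"om \cite{LN1,LN2}. We know of no earlier result of this type below the Lipschitz class. The exponent $1/2$ also occurs in a different question, the boundary Harnack principle for nondivergence operators \cite{BB}.

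For Lipschitz directions we can identify the size of the derivative. In particular the theorem of \cite{ES} holds in $C^1$ domains, with no Dini condition.

\begin{thm}\label{lip}
Let $u$ solve \eqref{P}. If $\nu$ is $1$-admissible at $x_0$, then near $x_0$
\begin{equation}\label{twosided}
c_1\,d^{\,\beta-1}\le c_2\,\frac ud\le\partial_\nu u\le|\nabla u|\le c_3\,\frac ud
\end{equation}
with positive constants $c_i$. If $\Omega$ is of class $C^1$ and $\tau>0$, then \eqref{twosided} holds for all $x$ in a neighborhood of $\partial\Omega$ and all unit vectors $\nu$ with $(\nu,x-\hat x)\ge\tau|x-\hat x|$, where $\hat x\in\partial\Omega$ is any point nearest to $x$.
\end{thm}

The exponent $1/2$ in Theorem \ref{hopf} cannot be lowered.

\begin{thm}\label{sharp}
Let $0<\alpha<\frac12$ and
\begin{equation}\label{dim}
N>2+\frac{p(\gamma-1)}{\gamma+p-1}.
\end{equation}
There are a bounded domain $\Omega$, for which $e_N$ is $\alpha$-admissible at $0\in\partial\Omega$, and a solution of \eqref{P} with $f=0$ and $u\le Cd^{\,a}$ for some $a>0$, such that $te_1\in\Omega$ and $\partial_Nu(te_1)<0$ for all small $t>0$.
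\end{thm}

Condition \eqref{dim} holds for all $N\geq2$ if $\gamma<1$, for all $N\ge3$ if $\gamma<\frac{2p-1}{p-1}$, and for all $\gamma$ if $N\ge p+2$. Under \eqref{dim}, therefore, the Hopf lemma for H\"older continuous solutions holds along all $\alpha$-admissible directions if and only if $\alpha\ge1/2$. We leave two questions open: the optimal exponent when \eqref{dim} fails, and whether the extra assumption for $\alpha=1/2$, $p\le N-1$ is needed.

The proof in \cite{ES} rests on a blow-up to a half space, which is not available at a H\"older boundary. We use instead that $\Omega$ is mapped into itself by the translations in a cusp. We show that $\log u$ is almost monotone along this cusp. It follows that $|\nabla\log u|\lesssim t^{1-1/\alpha}$ at the midpoint of any vertical segment of length $t$ on which $\partial_N\log u$ is bounded. For $\alpha>1/2$ this is better than the scale invariant bound $1/t$. Hardy's inequality on vertical lines turns the gain into coercivity for the linearized equation. The paper is arranged as follows.

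\begin{itemize}
\item[-] Section \ref{sec2} contains the almost monotonicity estimate. It is a local and quantitative form of the sliding method \cite{BN}.
\item[-] In Section \ref{sec3} we derive the Hardy inequality and prove Theorem \ref{hopf} by a De Giorgi iteration.
\item[-] Sections \ref{sec4} and \ref{sec5} are devoted to Theorems \ref{lip} and \ref{sharp}.
\item[-] The Appendix contains the proofs of three auxiliary lemmas.
\end{itemize}

\section{Almost monotonicity along a cusp}\label{sec2}

Our arguments are local and apply to a larger class of sources. Let $F:(0,\infty)\to(0,\infty)$ be locally Lipschitz, with
\begin{equation}\label{F}
0\le-sF'(s)\le\Gamma F(s)\qquad\text{for a.e. }s>0 .
\end{equation}
Let $D=\{x_N>g(x')\}$, where $g(0)=0$, $|g(x')-g(y')|\le L|x'-y'|^\alpha$ and $\frac12\le\alpha<1$. In Sections \ref{sec2} and \ref{sec3}, $u$ is continuous on $\overline{D\cap B_5}$ and
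\begin{equation}\label{local}
-\Delta_pu=F(u),\quad 0<u\le1\quad\text{in }D\cap B_5,\qquad u=0\quad\text{on }\partial D\cap B_5 .
\end{equation}
The function $s^{-\gamma}+f(s)$ is positive and satisfies \eqref{F} on some interval $(0,s_0]$, and we may continue it as a constant. Hence \eqref{P} reduces to \eqref{local} near $x_0$, after rescaling $x$ and $u$.

Unless otherwise stated, $c,C>0$ are \emph{structural}: they depend only on $N,p,\alpha,L,\Gamma,F(1)$. They may change from line to line, also when they appear as exponents. Integrals and suprema are restricted to $D$, and $d$ is the distance to $\partial(D\cap B_5)$. We write $t^\pm=\max\{\pm t,0\}$, $p'=\frac p{p-1}$, $N'=\frac N{N-1}$, $\ba(\xi)=|\xi|^{p-2}\xi$, $A=D\ba$, and
\[
v=\log u,\qquad z=\partial_Nv,\qquad G=|\nabla v|,\qquad H(s)=\frac{F(s)}{s^{p-1}},\qquad d\mu=u^p\,dx .
\]
Without an argument, $H$ means $H(u)$. Note that $H\ge cu^{1-p}$. For Lipschitz $\Psi$ with compact support, testing \eqref{local} with $u^{1-p}\Psi$ gives
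\begin{equation}\label{eqv}
\int(\ba(\nabla v),\nabla\Psi)\,dx=\int\big((p-1)G^p+H\big)\Psi\,dx .
\end{equation}
The following standard estimates are proved in the Appendix.

\begin{lem}\label{basic}
Let $x\in D\cap B_5$ and $d=d(x)$.
\begin{itemize}
\item[(a)] $H(u(x))\le Cd^{-p}$, and $c\le u/u(x)\le C$ in $B_{d/2}(x)$. Moreover $G(x)\le C/d$ and $[\nabla v]_{C^{0,a_0}(B_{d/4}(x))}\le Cd^{-1-a_0}$ for a structural $a_0>0$.
\item[(b)] $G(x)\le C\rho^{-1}\osc_{B_\rho(x)}v$ for $0<\rho\le d$.
\item[(c)] $\int_{B_4}u^bG^p\,dx\le C$, where $b:=p+\Gamma$.
\item[(d)] If $p>N-1$, or if $g$ is Lipschitz, then $u\le Cd^{\,a}$ in $D\cap B_1$. Here $C,a>0$ depend only on $N,p,\Gamma$, an upper bound for $F(1)$ and, in the second case, the Lipschitz constant.
\end{itemize}
\end{lem}

Set
\[
\theta=\tfrac1\alpha-1\in(0,1],\quad \kappa=\min\{L^{-1/\alpha},\tfrac12\},\quad \mathcal K=\{\xi:\ \xi_N\ge0,\ |\xi'|\le\kappa\,\xi_N^{1+\theta}\}.
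\]
Then $D+\mathcal K\subset D$.

\begin{prop}\label{slide}
Let $y\in B_1$, $0<r\le1$, $k>0$ and $k_*=\min\{k,1\}$. Let $\xi\in\mathcal K$ with $0<\tau:=\xi_N\le\min\{r/2,1/k\}$. Then, for $x\in D\cap B_r(y)$,
\begin{equation}\label{twopoint}
1-\Big(\frac{e^{k\tau}u(x+\xi)}{u(x)}\Big)^p\le C(k_*r)^{-C}\,\tau\Big(\tau^\theta+\int_{B_{3r}(y)}u^b(z+k)^-\Big).
\end{equation}
\end{prop}

\begin{proof}
All balls are centred at $y$.

\emph{Step 1: a supersolution with nonvanishing gradient.} The curve $\xi(t)=((t/\tau)^{1+\theta}\xi',t)$, $0\le t\le\tau$, lies in $\mathcal K$, and $|\dot\xi-e_N|\le\tau^\theta\le1$. For $\eps>0$ define in $D\cap B_{2r}$
\[
U_t(x)=e^{kt}\big(u(x+\xi(t))+\eps\big),\qquad U=\min_{0\le t\le\tau}U_t,\qquad V=\log U .
\]
The function $U$ is locally Lipschitz. At a point of differentiability, $\nabla U=\nabla U_t$ for every minimizing $t$. Since $F$ is nonincreasing, $-\Delta_pU_t\ge F(U_t)$, and a minimum of finitely many supersolutions is a supersolution. Take finite minima along a dense sequence of parameters. Their gradients are locally bounded and, by the preceding remark, converge a.e. to $\nabla U$. Hence $-\Delta_pU\ge F(U)$.

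Where $U<u$, a minimizing $t$ is positive, so $0\ge\partial_t\log U_t=k+(\nabla\log U_t,\dot\xi(t))$. Therefore
\begin{equation}\label{nondeg}
W:=|\nabla v|+|\nabla V|\ge k/2\qquad\text{a.e. in }\{U<u\}.
\end{equation}

\emph{Step 2: energy estimate.} Let $\Theta=(1-U^p/u^p)^+$. For $0\le h<1$ put
\[
\phi=(\Theta-h)^+,\qquad Z=(1-h)|\nabla v-\nabla V| .
\]
In Steps 2 and 3 the integrals involving $W$ are taken over $\{\phi>0\}$. On this set $u>\eps$, $\phi\le1-h$ and $|\nabla\phi|\le pZ$. Also $H(U)\ge(1-\Theta)^{-1/p'}H(u)$, so that
\[
(1-h)\big(H(U)-H(u)\big)\ge(1-h)\Theta H/p'\ge\phi H/p' .
\]
Let $r\le\rho<\rho+\delta\le2r$. Choose $\eta\in C_c^1(B_{\rho+\delta})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le2/\delta$.

We use test functions of the type introduced in \cite{DS,Li}. Subtract from \eqref{eqv} the corresponding inequality for $V$, and take $\Psi=((1-h)u^p-U^p)^+\eta^{p+2}=u^p\phi\,\eta^{p+2}$. With
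\[
\mathcal B(\zeta,\zeta')=|\zeta|^p-|\zeta'|^p-p(\ba(\zeta'),\zeta-\zeta')\ge c(|\zeta|+|\zeta'|)^{p-2}|\zeta-\zeta'|^2,
\]
the result is
\begin{multline*}
\int_{\{\phi>0\}}\big[(1-h)u^p\mathcal B(\nabla v,\nabla V)+U^p\mathcal B(\nabla V,\nabla v)\big]\eta^{p+2}dx+\int\big(H(U)-H(u)\big)\Psi\,dx\\
\le\int\phi\,|\ba(\nabla v)-\ba(\nabla V)|\,|\nabla\eta^{p+2}|\,d\mu .
\end{multline*}
We multiply by $1-h$ and use $(1-h)|\ba(\nabla v)-\ba(\nabla V)|\le CW^{p-2}Z$. Young's inequality gives
\begin{equation}\label{en1}
\int(W^{p-2}Z^2+H\phi^2)\eta^{p+2}d\mu\le CJ,\qquad J:=\int W^{p-2}\phi^2\eta^p|\nabla\eta|^2d\mu .
\end{equation}
Let $\psi=\phi^2\eta^{p+2}$. Taking $\Psi=u^p\psi$ in \eqref{eqv} we find
\[
\int G^p\psi\,d\mu\le\int H\psi\,d\mu+\int W^{p-1}|\nabla\psi|\,d\mu .
\]
Moreover $W^p\phi^2\le CG^p\phi^2+CW^{p-2}Z^2$, as one sees by separating the cases $|\nabla V|\le2G$ and $|\nabla V|>2G$. By Young's inequality and \eqref{en1},
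\[
E:=\int\big(W^{p-2}|\nabla\phi|^2+(W^p+H)\phi^2\big)\eta^{p+2}d\mu\le CJ .
\]
For $M$ large, the part of $J$ where $W\eta\ge M|\nabla\eta|$ is absorbed by $E$. On the remaining part $W^{p-2}\eta^p\le4k^{-2}M^p|\nabla\eta|^p$, by \eqref{nondeg}. Thus
\begin{equation}\label{en2}
E\le C(k_*\delta)^{-C}\int_{B_{\rho+\delta}}\phi^2d\mu .
\end{equation}

\emph{Step 3: iteration.} By Sobolev's inequality and \eqref{nondeg},
\[
\|u^p\psi\|_{L^{N'}}\le C\int(W\psi+|\nabla\psi|)\,d\mu\le Ck_*^{1-p}E+\frac C\delta\int_{B_{\rho+\delta}}\phi^2d\mu .
\]
Since $u^pH\ge cu$, we also have $\|u\psi\|_{L^1}\le CE$. Put $s=\frac{p-1}{pN'-1}\in(0,1)$ and $\chi=sN'+1-s>1$. Then $u^p\psi^\chi=(u^p\psi)^{sN'}(u\psi)^{1-s}$. H\"older's inequality and \eqref{en2} yield
\[
\Big(\int_{B_\rho}[(\Theta-h)^+]^{2\chi}d\mu\Big)^{1/\chi}\le C(k_*\delta)^{-C}\int_{B_{\rho+\delta}}[(\Theta-h)^+]^2d\mu .
\]
This holds trivially for $h\ge1$ too. De Giorgi's iteration, followed by H\"older's inequality, gives
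\[
\sup_{B_\rho}\Theta^2\le C(k_*\delta)^{-C}\int_{B_{\rho+\delta}}\Theta^2d\mu\le C(k_*\delta)^{-C}\Big(\sup_{B_{\rho+\delta}}\Theta\Big)^{2-\frac pb}\Big(\int_{B_{2r}}\Theta u^bdx\Big)^{\frac pb}.
\]
As $\Theta\le1$, Young's inequality and the usual absorption lemma \cite[Lemma 6.1]{Gi} show that
\begin{equation}\label{sup}
\sup_{B_r}\Theta\le C(k_*r)^{-C}\int_{B_{2r}}\Theta u^bdx .
\end{equation}
Finally, since $b\ge p$ and $k\tau\le1$,
\begin{align*}
(\Theta u^b)(x)\le(u^b-U^b)^+(x)&\le\int_0^\tau\Big(\frac{d}{dt}\big[e^{bkt}u^b(x+\xi(t))\big]\Big)^-dt\\
&\le C\int_0^\tau\big[u^b\big((z+k)^-+\tau^\theta G\big)\big](x+\xi(t))\,dt .
\end{align*}
Insert this in \eqref{sup} and use Lemma \ref{basic}(c). Since $U\le U_\tau$, letting $\eps\to0$ proves \eqref{twopoint}.
\end{proof}

For $m,\tau>0$ we say that $(T_{m,\tau})$ \emph{holds in a ball $B$} if
\[
v(x+\xi)\ge v(x)-m\xi_N\qquad\text{for all }x\in D\cap B\text{ and }\xi\in\mathcal K\text{ with }\xi_N\le\tau .
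\]
This implies $z\ge-m$ in $D\cap B$.

\begin{cor}\label{T}
{\rm(i)} There are structural $m_0\ge1$ and $\tau_0\in(0,\frac18]$ such that $(T_{m_0,\tau_0})$ holds in $B_1$.

{\rm(ii)} Let $y\in B_1$, $r,K\in(0,1]$ and $K\le k\le m_0+1$. If $z\ge-k$ in $D\cap B_{3r}(y)$, then $(T_{k+K,\tau})$ holds in $B_r(y)$ with $\tau=c(Kr)^C\le r/4$.
\end{cor}

\begin{proof}
For (i) take $y=0$ and $k=r=1$. By Lemma \ref{basic}(c) the right side of \eqref{twopoint} is at most $C\xi_N$. In (ii) the integral vanishes, so the right side is at most $K\xi_N/2$ when $\xi_N\le c(Kr)^C$. In both cases it remains to take logarithms.
\end{proof}

\section{The linearized equation and proof of Theorem \ref{hopf}}\label{sec3}

We first convert almost monotonicity into a Hardy inequality.

\begin{lem}\label{hardy}
Let $(T_{m,\tau})$ hold in $B_r(y)\subset B_1$, with $\tau\le r/4$, and let $K>0$. Let $\psi$ be Lipschitz, with compact support in $D\cap B_{r/2}(y)$, and let $\psi=0$ where $z\ge K-m$. Then, with $G_0=C(m+K\tau^{-\theta})$,
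\[
\int_{\{G\ge G_0\}}G^{2/\theta}\psi^2dx\le CK^{2/\theta}\int(\partial_N\psi)^2dx .
\]
\end{lem}

\begin{proof}
Let $\psi(x)\ne0$, and let $t(x)$ be the distance from $x$ to $\{\psi=0\}$ along the vertical line through $x$. Put $t=\min\{t(x),\tau\}$, $x^\pm=x\pm\frac t2e_N$ and $\rho=\kappa(t/4)^{1+\theta}$. For $\tilde x\in B_\rho(x)$, the vectors $\tilde x-x^-$ and $x^+-\tilde x$ lie in $\mathcal K$ and have height at most $\tau$. Hence $B_\rho(x)\subset D$, and $\tilde v=v+mx_N$ satisfies
\[
\tilde v(x^-)\le\tilde v(\tilde x)\le\tilde v(x^+)\le\tilde v(x^-)+Kt .
\]
The last inequality holds because $z+m<K$ on $[x^-,x^+]$. By Lemma \ref{basic}(b),
\[
G(x)\le C(m+Kt^{-\theta})\le C\big(m+K\tau^{-\theta}+Kt(x)^{-\theta}\big).
\]
So $G(x)\le CKt(x)^{-\theta}$ whenever $G(x)\ge G_0$. We conclude by the one dimensional inequality $\int\psi^2t(x)^{-2}dx_N\le4\int(\partial_N\psi)^2dx_N$.
\end{proof}

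Outside $\{G=0\}$ the solution is of class $C^2$. There $\partial_N\ba(\nabla v)=A(\nabla v)\nabla z$ and
\begin{equation}\label{DG}
|\partial_NG|\le|\nabla z| .
\end{equation}
Because Lemma \ref{hardy} involves only vertical derivatives, \eqref{DG} will let us insert powers of $G$ in $\psi$. We also need the linearized equation across the critical set, which is justified in the Appendix.

\begin{lem}\label{lin}
We have $\ba(\nabla v)\in W^{1,2}_{loc}$, and $\partial_N\ba(\nabla v)=0$ a.e. in $\{G=0\}$. There is a function $H_1$, with $(p-1)H\le H_1\le(p-1+\Gamma)H$, such that for $k\in\R$, $\phi=(k-z)^+$ and $\eta\in C_c^1(D\cap B_5)$,
\begin{equation}\label{identity}
\int_{\{z<k,\,G>0\}}(A(\nabla v)\nabla z,\nabla z)\eta^2d\mu=\int\phi\,(\partial_N\ba(\nabla v),\nabla\eta^2)\,d\mu+\int H_1z\phi\,\eta^2d\mu .
\end{equation}
\end{lem}

\begin{prop}\label{gain}
Let $\sigma\in(0,1)$, $y\in D\cap B_{1/2}$, $r\le\frac12$ and $\Lambda=H(u(y))^{1/p}$. Suppose that $(T_{K,\tau})$ holds in $B_r(y)$, with $\tau\le r/4$ and
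\begin{equation}\label{cond}
K\le\Lambda^{1-\theta-\sigma},\qquad K\tau^{-\theta}\le\Lambda^{1-\sigma},\qquad r^{-2}(K^{p-2}+\Lambda^{p-2})\le\Lambda^p .
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(1)] $\theta<1$ and $K\ge1$;
\item[(2)] $\theta=1$, $K\ge1/\Lambda$, and $u\le C_0d^{\,a}$ in $D\cap B_1$.
\end{itemize}
Then $z(y)\ge K/2$, provided $\Lambda\ge\Lambda_0$. The number $\Lambda_0$ depends only on the structure, on $\sigma$ and, in case {\rm(2)}, on $C_0,a$.
\end{prop}

\begin{proof}
For $j\ge0$ let $\rho_j=\frac14(1+2^{-j})$, $k_j=K(1+2^{-j})$ and
\begin{gather*}
Q_j=\{x\in D:\ |x-y|<\rho_jr,\ |v(x)-v(y)|<\rho_j\},\\
S_j=Q_j\cap\{z<k_j\},\qquad Y_j=\int_{S_j}(G^p+\Lambda^p)\,dx .
\end{gather*}
On $Q_0$ the function $u$ is comparable to $u(y)$, and $H$ is comparable to $\Lambda^p$. Since $u(y)\ge c\Lambda^{-p'}$, Lemma \ref{basic}(c) gives $Y_0\le C\Lambda^C$.

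Put $W=\max\{G,K\}$ and $M_j=2^j(r^{-1}+W)$. By \eqref{cond},
\begin{equation}\label{WM}
W^{p-2}M_j^2\le C4^j(G^p+\Lambda^p).
\end{equation}
Let $\eta=\eta_j$ be the product of standard smooth cutoffs in $x$ and in $v$, equal to $1$ on $Q_{j+1}$ and compactly supported in $Q_j$. Then $|\nabla\eta|\le CM_j$. Let $\phi=(k_j-z)^+$, so that $\phi\le3K$ on $Q_0$.

\emph{Claim 1.} We have
\begin{equation}\label{cacc}
\int_{S_j\cap\{G>0\}}G^{p-2}|\nabla z|^2\eta^2dx\le C4^jK^2Y_j .
\end{equation}
In \eqref{identity} we have $H_1z\phi\le C\Lambda^pK^2$. If $p\ge2$, the claim follows from Young's inequality and \eqref{WM}, because $G^{p-2}\le W^{p-2}$.

Let $p<2$. Then $\nabla v\in W^{1,2}_{loc}$, since $\ba^{-1}$ is locally Lipschitz, and $\nabla z=0$ a.e. in $\{G=0\}$. Write $\ba(\nabla v)=W^{p-2}\nabla v+\mathbf b$. We have
\[
|\partial_N(W^{p-2}\nabla v)|\le CW^{p-2}|\nabla z|,\qquad|\mathbf b|\le K^{p-1}\mathbf 1_{\{G\le K\}}\le KW^{p-2}.
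\]
As is customary in the singular case (cf. \cite{DB}), we integrate by parts in the term containing $\partial_N\mathbf b$. From $|\partial_N\nabla\eta^2|\le C(M_j^2+2^j\eta|\nabla z|)$ we get
\[
|\partial_N(u^p\phi\nabla\eta^2)|\le Cu^p\big(M_j\eta|\nabla z|+KM_j^2\big)\mathbf 1_{S_j}.
\]
Thus the first term on the right of \eqref{identity} is at most
\[
C\int_{S_j}W^{p-2}\big(KM_j\eta|\nabla z|+K^2M_j^2\big)d\mu .
\]
Now $W^{p-2}\le G^{p-2}$, and Young's inequality and \eqref{WM} again give \eqref{cacc}.

\emph{Claim 2.} For large $\Lambda$ we have $Y_{j+2}\le C16^j\Lambda^{-\sigma/4}Y_j$ for all $j$.

Let
\[
\varphi_j=\eta\min\Big\{1,\frac{\phi}{k_j-k_{j+1}}\Big\},\qquad\psi_j=W^{\frac{p-2}2}\varphi_j .
\]
Both the minimum and $W$ are constant on $\{G\le K\}$, since $z\le G$. In particular $\varphi_j$ and $\psi_j$ are Lipschitz. Also $\varphi_j=1$ on $S_{j+1}$ and $\varphi_j=0$ outside $S_j$. By \eqref{DG}, \eqref{WM} and \eqref{cacc},
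\begin{equation}\label{grad}
\int W^{p-2}|\nabla\varphi_j|^2dx+\int(\partial_N\psi_j)^2dx\le C16^jY_j .
\end{equation}
Apply Lemma \ref{hardy} to $\psi_j$, with $(K,3K)$ in place of $(m,K)$. By \eqref{cond}, for large $\Lambda$ both $G_0$ and $K$ are smaller than $G_1:=\Lambda^{1-\sigma/2}$. With $q=p-2+2/\theta\ge p$ we obtain
\begin{equation}\label{high}
\int_{S_{j+1}\cap\{G\ge G_1\}}G^qdx\le C16^jK^{2/\theta}Y_j .
\end{equation}
By \eqref{cond}, $K^{2/\theta}G_1^{p-q}=(KG_1^{\theta-1})^{2/\theta}\le\Lambda^{-\sigma}$. Hence
\[
\int_{S_{j+1}}W^pdx\le G_1^p|S_{j+1}|+C16^j\Lambda^{-\sigma}Y_j\le C16^j\Lambda^{-\sigma/2}Y_j .
\]
Next take $\Psi=\varphi_{j+1}$ in \eqref{eqv}. By the Cauchy--Schwarz inequality and \eqref{grad},
\[
c\Lambda^p|S_{j+2}|\le\int_{S_{j+1}}W^{p-1}|\nabla\varphi_{j+1}|\,dx\le C16^j\Lambda^{-\sigma/4}Y_j .
\]
The last two estimates prove Claim 2.

Since $Y_0\le C\Lambda^C$, for each $n$ there is an index $J$, independent of $\Lambda$, such that
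\begin{equation}\label{small}
Y_J\le\Lambda^{-n}\qquad\text{for all large }\Lambda .
\end{equation}

\textbf{Case (1).} Here $W\ge1$ and $q>p$. Sobolev's inequality and \eqref{grad} give
\[
|S_{j+1}|^{1/N'}\le C\int_{S_j}W^{p-1}|\nabla\varphi_j|\,dx\le C4^jY_j .
\]
By \eqref{high}, $\int_{S_{j+1}}(G+\Lambda)^q\le C16^j\Lambda^CY_j$. H\"older's inequality then yields, with a structural $C_1$,
\[
Y_{j+1}\le C_1^{j+1}\Lambda^{C_1}Y_j^{1+\delta},\qquad\delta=(1-p/q)(N'-1)>0 .
\]
Fix $n>C_1/\delta$ in \eqref{small}. For large $\Lambda$ we have $Y_J\le(C_1^{J+1}\Lambda^{C_1})^{-1/\delta}C_1^{-1/\delta^2}$, and so $Y_j\to0$ by fast geometric convergence \cite[Lemma 7.1]{Gi}. If $z(y)<K$, a neighborhood of $y$ would lie in every $S_j$. Thus $z(y)\ge K$.

\textbf{Case (2).} Let the constants depend also on $C_0,a$. Then $d(y)\ge\Lambda^{-C}$, and $K,r\ge1/\Lambda$. If $z(y)<K/2$, Lemma \ref{basic}(a) shows that a ball of radius $\Lambda^{-C_2}$ about $y$ lies in every $S_j$. This contradicts \eqref{small} for $n>NC_2$.
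\end{proof}

When $\theta=1$, condition \eqref{cond} forces $K$ to be small. We must therefore first improve the bound $z\ge-m_0$.

\begin{lem}\label{decay}
Let $\theta=1$ and $u\le C_0d^{\,a}$ in $D\cap B_1$. Then $z\ge-2u^{\epsilon}$ near the origin, where $\epsilon=(p-1)/8$.
\end{lem}

\begin{proof}
Let $m=\limsup_{x\to0}z^-(x)\le m_0$. Let $K\in(0,1)$ be a small number, to be fixed. The constants $c,C$ below may depend on $C_0,a$, but not on $K$. By Corollary \ref{T}(ii), $(T_{m+2K,\tau})$ holds in some ball $B_r\subset B_1$, with $\tau\le r/4$.

For small $\ell>0$ let $k=\max\{m-K,\ell^\epsilon\}$ and $\phi=(-k-z)^+$. On $B_r\cap\{\phi>0\}$ we have $k+\phi=|z|\le\min\{G,m_0\}$. Since $z\phi\le-\phi^2$, identity \eqref{identity} at the level $-k$ gives, for $\eta\in C^1_c(D\cap B_{r/2})$,
\[
\int(G^{p-2}|\nabla\phi|^2+H\phi^2)\eta^2d\mu\le C\int G^{p-2}\phi^2|\nabla\eta|^2d\mu .
\]
By \eqref{DG}, the function $\psi=u^{p/2}G^{(p-2)/2}\phi\,\eta$ satisfies
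\[
(\partial_N\psi)^2\le Cu^pG^{p-2}\big(|\nabla\phi|^2\eta^2+\phi^2|\nabla\eta|^2+\phi^2\eta^2\big).
\]
Apply Lemma \ref{hardy} with $(m+2K,3K)$ in place of $(m,K)$. The threshold $G_0$ does not depend on $\ell$. If $K^2H\ge G_0^p$ on the support of $\eta$, we obtain
\begin{equation}\label{contr}
\int(G^p+K^2H)\phi^2\eta^2d\mu\le CK^2\int G^{p-2}\phi^2(|\nabla\eta|^2+\eta^2)\,d\mu .
\end{equation}
Let $n=\lfloor\frac12|\log\ell|\rfloor$. For $0\le j\le n$ set
\[
P_j=\Big\{x\in D:\ |x|<\frac r2-\frac{jr}{4n},\ |v-\log\ell|<n+1-j\Big\},\quad I_j=\int_{P_j}(G^p+K^2H)\phi^2d\mu .
\]
On $P_0$ we have $u\ge c\ell^{3/2}$ and $H\ge c\ell^{-4\epsilon}$. Thus $I_0\le C\ell^{-C}$ by Lemma \ref{basic}(c). For small $\ell$, \eqref{contr} applies to a cutoff between $P_{j+1}$ and $P_j$ with $|\nabla\eta|\le C(G+n/r)$. Moreover, for small $\ell$,
\[
G^{p-2}(n/r)^2\le G^p+(n/r)^{p+2}\ell^{-2\epsilon}\le G^p+K^2H\qquad\text{in }P_0\cap\{\phi>0\}.
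\]
It follows that $I_{j+1}\le CK^2I_j$, and so $I_n\le C\ell^{-C}(CK^2)^n$.

Suppose that $|x|<r/8$, $u(x)=\ell$ and $\phi(x)\ge\ell^\epsilon$. Then $d(x)\ge c\ell^{1/a}$. By Lemma \ref{basic}(a), $\phi\ge\ell^\epsilon/2$ on a ball of radius $\ell^C$ contained in $P_n$, whence $I_n\ge cK^2\ell^C$. If $K$ has been fixed small enough, the two bounds on $I_n$ are incompatible for small $\ell$. Therefore
\[
z^-\le\max\{m-K,u^\epsilon\}+u^\epsilon\qquad\text{near the origin}.
\]
This gives $m\le(m-K)^+$. So $m=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
Since $\sigma$ is arbitrary, the case $\alpha=1$ follows from the case $\alpha<1$. We pass to \eqref{local}. There $\Lambda=H(u(y))^{1/p}$ is comparable to $u(y)^{-1/\beta}$ and tends to infinity as $y\to0$. As $1-\theta=2-1/\alpha$, it suffices to prove, for each small $\sigma>0$, that
\begin{equation}\label{goal}
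z(y)\ge\tfrac12\Lambda^{1-\theta-\sigma}\qquad\text{for }y\in D\text{ near }0 .
\end{equation}
Multiplicative constants are then absorbed by changing $\sigma$.

If $\alpha>\frac12$, apply Corollary \ref{T}(i) and Proposition \ref{gain}(1), with $r=\frac12$, $\tau=\tau_0$ and $K=\Lambda^{1-\theta-\sigma}$. This proves \eqref{goal} at every $y\in D\cap B_{1/2}$ where $u(y)$ is below a threshold depending only on $\sigma$ and the structure.

If $\alpha=\frac12$, then $u\le C_0d^{\,a}$, by assumption or by Lemma \ref{basic}(d). Let $r=\Lambda^{-\delta}$ with $\delta>0$ small, and let $s=a\epsilon/2$. For $y$ near $0$ we have $d(y)\le C/\Lambda\le r$. Hence $u\le Cr^a$ in $D\cap B_{3r}(y)$, and $z\ge-r^s$ there by Lemma \ref{decay}. By Corollary \ref{T}(ii), $(T_{K,\tau})$ holds in $B_r(y)$ with $K=2r^s$ and $\tau=r^C$, where $C$ does not depend on $\delta$. For $\delta$ small and $\Lambda$ large, we have $K\ge1/\Lambda$, and \eqref{cond} holds with $\delta s/2$ in place of $\sigma$. Proposition \ref{gain}(2) gives $z(y)\ge\Lambda^{-\delta s}$. Choosing $\delta s\le\sigma$ we get \eqref{goal}.
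\end{proof}

\section{Lipschitz directions: Proof of Theorem \ref{lip}}\label{sec4}

Once $u$ is monotone in an open cone of directions, its derivative satisfies a Harnack inequality. For $p$-harmonic functions this idea is used in \cite{LN1}.

\begin{proof}[Proof of Theorem \ref{lip}]
Consider \eqref{local} with $g$ Lipschitz, and include its Lipschitz constant in the structure. The first and last inequalities in \eqref{twosided} follow from Lemma \ref{basic}(a).

For a small structural $\delta$, the set $D$ is a Lipschitz epigraph in each direction $e_N\pm\delta e_i$, $i<N$. We use \eqref{goal} in these directions, say with $\alpha=2/3$, together with Lemma \ref{basic}(d). This gives a structural $r_0$ such that
\[
w:=\partial_Nu>0,\qquad|\nabla u|\le Cw\qquad\text{in }D\cap B_{r_0}.
\]
Differentiating the equation we find
\[
\dv\big(w^{2-p}A(\nabla u)\nabla w^{p-1}\big)=-(p-1)\,\partial_NF(u),
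\]
which is a uniformly elliptic equation for $w^{p-1}$. Let $x\in D$ with $|x|\le cr_0$, and put $d=d(x)$, $\Phi=F(u(x))$. In $B_{d/2}(x)$ the right side is bounded by $C\Phi/d$. The divergence theorem applied to \eqref{local}, and the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT}, give for $\rho\le d/8$
\[
c\,\Phi\rho\le\sup_{B_\rho(x)}w^{p-1}\le C\big(w(x)^{p-1}+\Phi\rho^2/d\big).
\]
Taking $\rho/d$ small we get $\Phi d\le Cw(x)^{p-1}$. Taking then $\rho=d/8$ we get
\begin{equation}\label{harn}
\sup_{B_{d/8}(x)}w\le Cw(x).
\end{equation}
Let $\bar x=(x',g(x'))$ and $h=x_N-g(x')$, which is comparable to $d$. Monotonicity in a cone gives $u\le u(x)$ in $D\cap B_{5\rho}(\bar x)$, with $\rho=ch$. The function $u(\bar x+\rho\,\cdot)/u(x)$ solves a problem of the form \eqref{local}, whose source at $1$ equals $\rho^pH(u(x))\le C$. By Lemma \ref{basic}(d), $u(\bar x+t_0he_N)\le u(x)/2$ for a structural $t_0\in(0,1)$. Hence $w\ge u(x)/(2h)$ somewhere on $[\bar x+t_0he_N,x]$. Using \eqref{harn} a bounded number of times along this segment, we conclude that $w(x)\ge cu(x)/d$. This proves \eqref{twosided}, with structural constants and in a ball of structural radius.

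Now let $\Omega$ be of class $C^1$, with inner normal $\mathbf n$. Every unit $\nu$ with $(\nu,\mathbf n(x_0))>0$ is $1$-admissible at $x_0$. So any limit point $e$ of $\nabla u/|\nabla u|$ as $x\to x_0$ satisfies $(e,\nu)\ge0$ for all such $\nu$, which means $e=\mathbf n(x_0)$. Also $(x-\hat x)/|x-\hat x|=\mathbf n(\hat x)\to\mathbf n(x_0)$. The second assertion follows by compactness of $\partial\Omega$.
\end{proof}

\section{Optimality: Proof of Theorem \ref{sharp}}\label{sec5}

We start from a cylinder in whose upper half the solution decreases vertically. We then bend its wall into a H\"older graph and show that the negative sign persists at one boundary point. We may assume $k:=1/\alpha\in(2,3)$.

Write $x'=(x_1,x'')$ and $\mathcal C=\{y\in\R^{N-1}:y_1+M|y''|>0\}$. If $N\ge3$, there is a positive $p$-harmonic function $h$ in $\mathcal C$ which vanishes on $\partial\mathcal C$, is homogeneous of some degree $\lambda>0$, and is smooth in $\overline{\mathcal C}\setminus\{0\}$ \cite{T2}. Moreover
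\[
\lambda\to\Big(1-\frac{N-2}p\Big)^+\qquad\text{as }M\to\infty ;
\]
see \cite{KM} for $p\le N-2$ and \cite[Theorem A]{ALV} for $p>N-2$. Condition \eqref{dim} says that $\beta>1-\frac{N-2}p$. So we can fix $M$ with $\lambda<\beta$ and $\lambda\le1$. If $N=2$, we take $\mathcal C=(0,\infty)$, $h(y)=y$ and $\lambda=1<\beta$.

Let $\omega=\mathcal C\cap\{|y|<4\}$ and $\psi(t)=t|t|^{k-1}$. For $0\le\eps\le1$ define
\[
\Omega_\eps=\{x:\ -5<x_N<3,\ \ x'+\eps\psi(x_N)e_1\in\omega\}.
\]
These are uniformly Lipschitz domains. In $B_1$ they are given by
\begin{equation}\label{defin}
x_1+M|x''|+\eps\psi(x_N)>0 .
\end{equation}
Hence $e_1$ is $1$-admissible at $0$, uniformly in $\eps$. For $\eps>0$ the direction $e_N$ is $\alpha$-admissible at $0$, because $\psi^{-1}\in C^{0,\alpha}$.

Let $u=u_\eps$ be the solution of \eqref{P} in $\Omega_\eps$ with $f=0$. It is unique by comparison, and it is the increasing limit of the solutions with source $(u+1/j)^{-\gamma}$, as in \cite{CST}. The proof of Lemma \ref{basic}(a),(d) gives $cd^{\,\beta}\le u_\eps\le Cd^{\,a}$. In this section the constants do not depend on $\eps$. By compactness and uniqueness, $u_\eps\to u_0$ in $C^1_{loc}(\Omega_0)$ as $\eps\to0$.

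Fix $s>1$ and $\beta'$ with $s\lambda<\beta'<\beta$. Then fix $\delta\in(0,\frac14]$ and $\varsigma\in(0,1)$ such that
\begin{equation}\label{par}
\delta\le k-2,\qquad\delta\le p(1-\beta'/\beta),\qquad s(\lambda+2\delta)+\delta\le\beta',\qquad\varsigma\beta\le\delta/2 .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lem}\label{lower}
For $R$ small, independently of $\eps$, we have $u\ge cR^{\beta'-\delta}$ in $\Omega_\eps\cap B_R\cap\{d\ge R^{1+2\delta}\}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: barriers.} By Section \ref{sec4} and the Schauder estimates, there is $r_0>0$ such that
\[
cu/d\le\partial_1u\le|\nabla u|\le Cu/d,\qquad|D^2u|\le Cu/d^2\qquad\text{in }\Omega_\eps\cap B_{r_0}.
\]
The operator $\mathcal L\varphi=-\dv(A(\nabla u)\nabla\varphi)+\gamma u^{-\gamma-1}\varphi$ is locally uniformly elliptic there, and it annihilates $\partial_1u$ and $\partial_Nu$. Let $R<r_0$ and $O_R=\Omega_\eps\cap B_R$. We shall use the following comparison principle: if $\mathcal L\varphi\le0$ in $O_R$ and $\limsup\varphi/\partial_1u\le0$ at every point of $\partial O_R$, then $\varphi\le0$. To prove it, test with $(\varphi-t\,\partial_1u)^+$, which has compact support for $t>0$.

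Fix a smooth $\chi\ge\frac14$, with $\chi=\frac14$ on $B_{1/2}$ and $\chi=1$ on $\partial B_1$. Put $\chi_R=\chi(\cdot/R)$, $\ell=R^{\beta'}$ and $P=|\nabla u|^p/u$. Then, weakly in $O_R$,
\begin{equation}\label{barr}
\mathcal Lu^{1-\varsigma}\ge cP,\qquad|\mathcal L(\chi_R\partial_1u)|\le CP/R,\qquad\mathcal L(u-\ell)^+\le CR^\delta P .
\end{equation}
The first inequality follows from $A(\nabla u)\nabla u=(p-1)\ba(\nabla u)$. The second follows from
\[
\mathcal L(\chi_R\partial_1u)=-2(A(\nabla u)\nabla\partial_1u,\nabla\chi_R)-\partial_1u\,\dv(A(\nabla u)\nabla\chi_R)
\]
and $d\le R$. For the third, we have $\mathcal L(u-\ell)^+\le Cu^{-\gamma}\mathbf 1_{\{u>\ell\}}$, and $u^{-\gamma}/P\le Cd^pu^{-p/\beta}\le CR^\delta$ on $\{u>\ell\}$ by \eqref{par}.

Let $y\in\partial\Omega_\eps\cap\overline{B_R}$ and $t>\eps\psi'(y_N)$. Near $y$, the left side of \eqref{defin} increases at a positive rate along $te_1-e_N$. So this direction is $1$-admissible at $y$, and Theorem \ref{hopf} gives
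\begin{equation}\label{bdry}
\limsup_{x\to y}\frac{\partial_Nu}{\partial_1u}\le\eps\psi'(y_N)\le3\eps R^{1+\delta}.
\end{equation}

\emph{Step 2: passing from $R$ to $R/2$.} Let $c_*\ge12\eps$ be positive and $m\in[\frac12,1]$. Suppose that
\begin{equation}\label{ind}
c_*^{-1}\partial_Nu\le-mu+R^{1+\delta}\partial_1u\qquad\text{in }O_R .
\end{equation}
We claim that, for small $R$, \eqref{ind} also holds with $(R/2,\,m-CR^{\delta/2})$ in place of $(R,m)$. Neither $C$ nor the smallness of $R$ depends on $c_*$. Consider
\[
\varphi=c_*^{-1}\partial_Nu+m(u-\ell)^+-R^{1+\delta}\chi_R\,\partial_1u-C_1R^\delta u^{1-\varsigma}.
\]
By \eqref{barr}, $\mathcal L\varphi\le0$ if $C_1$ is large. By \eqref{bdry}, \eqref{ind} and comparison, $\varphi\le0$. Thus in $O_{R/2}$
\[
c_*^{-1}\partial_Nu\le-mu+\tfrac14R^{1+\delta}\partial_1u+\mathcal E,\qquad\mathcal E:=\min\{u,\ell\}+C_1R^\delta u^{1-\varsigma}.
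\]
Where $d\ge R^{1+2\delta}$, Lemma \ref{lower} gives $\ell\le CR^\delta u$ and $u^{-\varsigma}\le CR^{-\delta/2}$. So $\mathcal E\le CR^{\delta/2}u$ there. Where $d<R^{1+2\delta}$ we use
\begin{equation}\label{conv}
u\le Cd\,\partial_1u,\qquad u^{1-\varsigma}\le Cd^{1-\delta/2}\partial_1u ,
\end{equation}
the latter because $u\ge cd^{\,\beta}$. Since $(1+2\delta)(1-\delta/2)\ge1+\delta$, we get $\mathcal E\le CR^{1+2\delta}\partial_1u$ there. The claim follows, as $\frac14+CR^\delta\le2^{-1-\delta}$ for small $R$.

\emph{Step 3: the initial scale.} We have $\Omega_0=\omega\times(-5,3)$. Comparing $u_0$ with its reflections in horizontal hyperplanes shows that $\partial_Nu_0\le0$ for $x_N>-1$. By Theorem \ref{hopf}, $u_0$ has no critical points near $\partial\Omega_0$. Hence, for small $r_1$, the strong maximum principle applies to $\partial_Nu_0$ in $(\mathcal C\cap\{|y|<r_1\})\times(-1,3)$. Since $u_0$ vanishes at $x_N=3$, it follows that $\partial_Nu_0<0$ in this set.

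Fix $R_0<\frac12\min\{r_0,r_1\}$ so small that Step 2 applies for $R\le R_0$ and $\sum_{j\ge0}C(2^{-j}R_0)^{\delta/2}\le\frac12$. By \eqref{conv}, $-u_0+R_0^{1+\delta}\partial_1u_0$ is positive at the points of $\Omega_0\cap\overline{B_{R_0}}$ close to $\partial\Omega_0$. So there is $c_*\in(0,1)$ with
\begin{equation}\label{start}
c_*^{-1}\partial_Nu_0<-u_0+R_0^{1+\delta}\partial_1u_0\qquad\text{in }\Omega_0\cap\overline{B_{R_0}} .
\end{equation}
For $\eps>0$, apply the comparison principle in $O_{2R_0}$ to
\[
\partial_Nu-\big(3\eps+C_2(\chi_{2R_0}-\tfrac14)\big)\partial_1u-C_3u^{1-\varsigma},
\]
choosing first $C_2$ and then $C_3=C_3(R_0)$ large. Together with \eqref{conv} this gives
\[
\partial_Nu+c_*u\le\big(3\eps+C(R_0)d^{1/2}\big)\partial_1u\qquad\text{in }O_{R_0}.
\]
Hence, for small $\eps$, inequality \eqref{ind} with $(R,m)=(R_0,1)$ holds in a layer $\{d\le d_0\}$, with $d_0$ independent of $\eps$. Outside this layer it holds for small $\eps$ by \eqref{start} and the $C^1_{loc}$ convergence. Fix such an $\eps\in(0,c_*/12]$.

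By Step 2, \eqref{ind} holds with $m=\frac12$ for every $R=2^{-j}R_0$. At $x=te_1$ with $R/2\le t<R$ we have $d\ge cR$. Therefore $c_*^{-1}\partial_Nu\le(-\frac12+CR^\delta)u<0$ at this point, if $t$ is small.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
Since $F$ is nonincreasing, the weak comparison principle holds for a continuous subsolution $\underline u$ and supersolution $\overline u$. As in \cite{ES}, one tests with $(\underline u-\overline u-\eps)^+$.

(a) The function $H$ is a decreasing bijection of $(0,\infty)$. Choose $s$ with $H(s)=N(p')^{p-1}d^{-p}$, and let $\underline u=s(1-(|\cdot-x|/d)^{p'})$. Then $-\Delta_p\underline u=F(s)\le F(\underline u)$ in $B_d(x)$. So $u(x)\ge s$, which is the first assertion. Now $-\Delta_pu=Hu^{p-1}$ with $0\le H\le Cd^{-p}$ in $B_{3d/4}(x)$. The other assertions follow from the Harnack inequality \cite{Tr} and the interior estimates of \cite{DB,T}.

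(b) In $B=B_{\rho/2}(x)$, the source $F(u)$ is comparable to $\Phi=F(u(x))$. Comparison with a radial function gives $\osc_Bu\ge c(\Phi\rho^p)^{1/(p-1)}$. The interior gradient estimate then yields
\[
\rho|\nabla u(x)|\le C\osc_Bu+C(\Phi\rho^p)^{1/(p-1)}\le C\osc_Bu\le Cu(x)\osc_Bv .
\]

(c) Test the equation with $(u^{\Gamma+1}-\eps)^+\eta^p$, where $\eta$ is a cutoff between $B_4$ and $B_5$. Since $u^\Gamma F(u)\le F(1)$, Young's inequality and the limit $\eps\to0$ give $\int_{B_4}u^\Gamma|\nabla u|^p\le C$.

(d) For $q=1+\Gamma/(p-1)$ we have $-\Delta_pu^q\le q^{p-1}F(1)$. The functions $(u^q-\eps)^+$, extended by zero, satisfy the same inequality in $B_5$. The complement of $D$ contains a half line issuing from each of its points, and it contains a cone if $g$ is Lipschitz. Segments have positive $p$-capacity when $p>N-1$. So in both cases the $p$-capacity density of the complement is bounded below at all points and scales. The Wiener type estimate for subsolutions \cite{GZ} gives $(u^q-\eps)^+\le Cd^{\,a'}$ for some $a'>0$, uniformly in $\eps$.
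\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
A local solution of $-\Delta_pu\in L^2_{loc}$ satisfies $\ba(\nabla u)\in W^{1,2}_{loc}$, by \cite{CM}. Thus $\ba(\nabla v)=u^{1-p}\ba(\nabla u)\in W^{1,2}_{loc}$, and its derivatives vanish a.e. on its zero set. From $G^p=|\ba(\nabla v)|^{p'}$ we get $(p-1)\partial_NG^p=p(\nabla v,\partial_N\ba(\nabla v))$. By \eqref{F}, $\partial_NH=-H_1z$ with $H_1$ as stated. Differentiate \eqref{eqv} and take $\Psi=u^p\zeta$. The terms containing $(\nabla v,\partial_N\ba(\nabla v))$ cancel, and
\[
\int(\partial_N\ba(\nabla v),\nabla\zeta)\,d\mu+\int H_1z\zeta\,d\mu=0
\]
for every Lipschitz $\zeta$ with compact support. Let $\phi_\eps=\int_z^\infty\mathbf 1_{\{t<k,\,|t|>\eps\}}dt$. This function is constant near $\{G=0\}$, hence locally Lipschitz, and $\phi_\eps\to\phi$ uniformly. Take $\zeta=\phi_\eps\eta^2$ and let $\eps\to0$. Since $\nabla z=0$ a.e. in $\{z=0,\,G>0\}$, monotone convergence gives \eqref{identity}. In particular the left side of \eqref{identity} is finite.
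\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
By homogeneity and the classical boundary point lemma, in $\mathcal C$ we have
\[
c|y|^{\lambda-1}\le|\nabla h|\le C|y|^{\lambda-1},\quad|D^2h|\le C|y|^{\lambda-2},\quad h\ge c|y|^{\lambda-1}\dist(y,\partial\mathcal C).
\]
Put $y(x)=x'-|x|^2e_1$ and $\tilde h(x)=h(y(x))$ on $O=\{x\in B_r:y(x)\in\mathcal C\}$, with $r$ small. Since $\Delta_ph=0$ and $|y|\le2|x|$, the chain rule gives
\[
|\Delta_p\tilde h|\le C\frac{|x|}{|y|}|\nabla h(y)|^{p-1},\qquad\frac{|\nabla\tilde h|^p}{\tilde h}\ge\frac c{|y|}|\nabla h(y)|^{p-1}.
\]
Consequently, for a small fixed $r$,
\[
\Delta_p\tilde h^s=(s\tilde h^{s-1})^{p-1}\Big(\Delta_p\tilde h+(s-1)(p-1)\frac{|\nabla\tilde h|^p}{\tilde h}\Big)\ge0\qquad\text{in }O .
\]
On $O$ the left side of \eqref{defin} exceeds $|x|^2-|x|^k\ge|x|^2/2$. Hence $O\subset\Omega_\eps$, and $u\ge cd^{\,\beta}\ge c$ on $\partial O\cap\partial B_r$. On the rest of $\partial O$ we have $\tilde h=0$. By comparison, $u\ge c\tilde h^s$ in $O$.

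Let $x\in\Omega_\eps\cap B_R$ with $d(x)\ge R^{1+2\delta}$. The left side of \eqref{defin} is at least $d(x)$. So, for small $R$, we have $y_1+M|y''|\ge d(x)-2R^2\ge\frac12R^{1+2\delta}$. Since $\lambda\le1$, it follows that $\tilde h(x)\ge cR^{\lambda+2\delta}$. We conclude by \eqref{par}.
\end{proof}

\end{document}
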